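\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\calH}{\mathcal{H}}
\DeclareMathOperator{\Lim}{Lim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title{Block Rewards from Incentive Axioms Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Papadimitriou and Roughgarden proved that Bitcoin's proportional
rule is the only way to allocate a block reward that is symmetric,
strongly budget-balanced, sybil-proof, and weakly collusion-proof.
What do the last two properties imply by themselves?  We determine all
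rules that satisfy them, for integer, rational or real hash rates,
without assuming symmetry, budget-balance or continuity.  It follows
that no such rule that stays within the budget ever pays a miner more
than its proportional share, which implies the uniqueness theorem.
The symmetric rules have an explicit form: each is a minimum of scaled
proportional rules applied to nested groups of small miners.  We also
show that the proportional bound is stable.  If sybils can gain a
factor $1+\epsilon$ and coalitions a factor $1+\delta$, then the
worst-case total overpayment of a symmetric rule that stays within the
budget is $2\epsilon+\delta$ to first order, however many miners there
are.
\end{abstract}

\section{Introduction}\label{s:intro}

A permissionless blockchain cannot tell who is behind a public key.
One miner may appear as many, and many miners may appear as one.
Bitcoin~\cite{Satoshi} makes both disguises useless to a risk-neutral
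miner by paying each key, in expectation, its share of the total hash
rate.  {\em How much freedom is left to a designer who wants the same
guarantee?}  This paper answers that question for the reward of a
single block.

\subsection{The Proportional Rule and Its Characterizations}

An {\em allocation rule} maps the miners' hash rates to their expected
rewards.  Chen, Papadimitriou and Roughgarden~\cite[Theorem~1]{CPR}
showed that, for integer or rational hash rates, the proportional rule
is the only one with the following four properties.
\begin{itemize}
\item {\em Symmetry.}  Keys have no influence on rewards.
\item {\em Strong budget-balance.}  The rewards sum to exactly~$1$.
  ({\em Weak} budget-balance asks for at most~$1$.)
\item {\em Sybil-proofness.}  Dividing one's hash rate among several
  keys never pays.
\item {\em Weak collusion-proofness.}  A pool that shares its income
  in proportion to hash rate never makes all of its members strictly
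  better off.
\end{itemize}
Their second theorem relaxes the budget requirement to the weak one,
and in exchange strengthens collusion-proofness.  Only scaled copies
of the proportional rule are then possible.  They show by an example
that further rules appear when both requirements are weak, and they
leave that class uncharacterized.

Leshno and Strack~\cite{LS} independently characterized Bitcoin's rule
by anonymity and robustness to sybils and mergers.  Such results have
a long history in the theory of claims problems, beginning with
O'Neill~\cite{ONeill}.  If merging and splitting never change a
group's {\em total} award, then symmetry and continuity are known to
be unnecessary; see de Frutos~\cite{deFrutos} and Ju, Miyagawa and
Sakai~\cite{JMS}.  Calleja and Llerena~\cite{CL} require this
invariance only for groups of identical claimants.  They obtain the
proportional rule for rational claims, and for real claims under
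monotonicity or continuity, assuming that the whole amount is
divided.\footnote{Mazorra and Della Penna~\cite{MDP} study how
withholding part of a reward can deter sybils.  Sybil-proofness in
mechanisms with bids and payments is studied by Pan et al.~\cite{PMSM}
and by Li, Wang and Cartlidge~\cite{LWC}.}

\subsection{Pools and Yields}

Call a miner's reward per unit of hash rate its {\em yield}.
Sybil-proofness says that the yield of a pool is at least the weighted
average of the yields its members would earn separately.  Weak
collusion-proofness says that it is at most the largest of these
yields.  The two axioms thus confine the pool's yield to an interval,
and a merger need not preserve a group's total reward.  This is the
difference from the setting of~\cite{deFrutos,JMS}.

Our main theorem is that the interval offers no real choice: the
pool's yield always equals the {\em upper} endpoint.  For symmetric
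rules and integer hash rates, the proof builds on the idea
in~\cite{CPR} of splitting miners into units.  Real hash rates have no
common unit, and there we use a repeated splitting argument that
succeeds because the harmonic series diverges.  We remove symmetry by
taking iterated limits over keys, a standard device from Ramsey
theory.

\subsection{Our Results}

Miners are risk-neutral throughout.  Every result holds for integer,
for rational, and for real hash rates.
\begin{enumerate}
\item[(1)] A rule is sybil-proof and weakly collusion-proof if and
only if each miner's reward is nondecreasing in its own hash rate and
each pool's yield is the maximum of its members' yields
(Theorem~\ref{t:max}).  Theorem~\ref{t:hier} describes the structure
of these rules.
\end{enumerate}
This gives a strong sense in which the proportional rule is optimal.
\begin{enumerate}
\item[(2)] Every miner, in every configuration, earns at least as much
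under the proportional rule as under any weakly budget-balanced,
sybil-proof and weakly collusion-proof rule.  Both characterization
theorems of~\cite{CPR} follow, without their symmetry hypothesis
(Corollary~\ref{c:opt}).
\end{enumerate}
Next we settle the case left open in~\cite{CPR}.  A {\em fringe} is a
nonempty set of miners whose combined hash rate is smaller than that
of each miner outside it.
\begin{enumerate}
\item[(3)] The symmetric, weakly budget-balanced, sybil-proof and
weakly collusion-proof rules are exactly the following.  Each fringe
is assigned a budget of at most~$1$, which depends arbitrarily on the
hash rates outside it and is nondecreasing in its own total.  Each
miner receives the smallest of its proportional shares of these
budgets (Theorem~\ref{t:fringe}).
\end{enumerate}
A protocol only estimates hash rates, so it may satisfy the axioms
only approximately.  Could small errors accumulate over many miners?
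\begin{enumerate}
\item[(4)] Suppose that a symmetric, weakly budget-balanced rule is
sybil-proof up to a factor $\alpha$ and weakly collusion-proof up to a
factor $\beta$.  Then the total paid in excess of proportional shares
is at most $\alpha\beta-1/\alpha$.  Without symmetry it is at most
$\alpha^2\beta-1/\alpha$ (Theorem~\ref{t:stable}).  The first bound is
asymptotically optimal as $\alpha,\beta\to1$, including its leading
constant (Theorem~\ref{t:lower}).
\end{enumerate}

\section{Model}\label{s:model}

\subsection{Allocation Rules}

The set $D$ of hash rates is $\bN=\{1,2,\ldots\}$, $\mathbb{Q}_{>0}$
or $\mathbb{R}_{>0}$.  Since we allow asymmetric rules, we name miners
by elements of an infinite set $K$ of keys.  A {\em configuration}
$\bfh$ consists of a finite set $N(\bfh)\subset K$ of miners and a
hash rate $h_i\in D$ for each $i\in N(\bfh)$.

We write $h(T)=\sum_{i\in T}h_i$ and $|\bfh|=h(N(\bfh))$.  Deleting a
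set $T$ of miners, or a single miner $i$, gives $\bfh_{-T}$ or
$\bfh_{-i}$.  We write $\bfg\subseteq\bfh$ if $\bfg$ is obtained from
$\bfh$ by deleting a possibly empty set of miners.  The configuration
whose only miner is $i$, with hash rate $a$, is $(i{:}a)$.  The union
of two configurations is $\bfg+\bfs$; this notation always presumes
that their keys are disjoint.

An {\em allocation rule} $\bfx$ specifies a real number
$x_i(\bfh)\ge0$ for each nonempty configuration $\bfh$ and each
$i\in N(\bfh)$.  The {\em yield} of miner $i$ is
$r_i(\bfh)=x_i(\bfh)/h_i$.  A rule is {\em monotone} if
$x_i(\bfg+(i{:}a))$ is nondecreasing in $a$ for all $\bfg$ and $i$.

\subsection{Axioms}\label{ss:axioms}

The axioms and their labels come from~\cite{CPR}.  In A3, A4b and A4c,
the configuration $\bfg$ of bystanders is arbitrary and possibly
empty, $\bfs$ is any nonempty configuration on other keys, and $i$ is
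any key outside $N(\bfg)$.
\begin{enumerate}
\item[A1.] \textbf{Symmetry}: Permuting the keys permutes the rewards
in the same way.

\item[A2a.] \textbf{Strong budget-balance}: $\sum_i x_i(\bfh)=1$ for
all nonempty $\bfh$.

\item[A2b.] \textbf{Weak budget-balance}: $\sum_i x_i(\bfh)\le1$ for
all nonempty $\bfh$.

\item[A3.] \textbf{Sybil-proofness}: If $|\bfs|\le a$, then
\[
\sum_{j\in N(\bfs)}x_j(\bfg+\bfs)\le x_i(\bfg+(i{:}a)).
\]

\item[A4b.] \textbf{Strong collusion-proofness (under proportional
sharing)}: If $a\le|\bfs|$ and the quantity $x_i(\bfg+(i{:}a))/|\bfs|$
exceeds $r_j(\bfg+\bfs)$ for some $j\in N(\bfs)$, then it is less than
$r_\ell(\bfg+\bfs)$ for some $\ell\in N(\bfs)$.

\item[A4c.] \textbf{Weak collusion-proofness (under proportional
sharing)}: If $a\le|\bfs|$, then
\[
\frac{x_i(\bfg+(i{:}a))}{|\bfs|}\le\max_{j\in N(\bfs)}r_j(\bfg+\bfs).
\]
\end{enumerate}
Axiom A4b implies A4c.  For symmetric rules with $D=\bN$, this is
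precisely the model of~\cite{CPR}.  Note that a deviating miner may
use any keys not held by the bystanders.  Taking $\bfs$ to be a single
miner in A3 shows that a sybil-proof rule is monotone, and that a
miner's reward does not depend on its own key.  It may still depend on
the keys of the others.

\subsection{Examples}\label{ss:exs}

\begin{example}[Generalized proportional rules~\cite{CPR}]\label{ex:gen}
Given a nondecreasing $c:D\to[0,1]$, let
\[
x_i(\bfh)=c(|\bfh|)\cdot\frac{h_i}{|\bfh|}.
\]
The choice $c=1$ is the proportional rule.  These rules are monotone,
and all yields at a given total hash rate are equal, so they satisfy
A1, A2b, A3 and A4b.
\end{example}

A nonempty set $F\subseteq N(\bfh)$ is a {\em fringe} of $\bfh$ if
$h_j>h(F)$ for every $j\in N(\bfh)\setminus F$.  The set of all miners
is always a fringe.  With hash rates $(40,30,8,7,2,1,1)$, the other
fringes are the last five miners and the last three miners.

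The fringes of a configuration are nested.  Indeed, if $F$ and $F'$
were fringes with $i\in F\setminus F'$ and $j\in F'\setminus F$, we
would have $h_i>h(F')\ge h_j>h(F)\ge h_i$.

\begin{example}[Fringe rules]\label{ex:fringe}
For every finite multiset $C$ of hash rates, including the empty one,
choose any nondecreasing function $c_C:D\to[0,1]$.  Write $C(F)$ for
the multiset of hash rates of the miners outside $F$.  The
corresponding fringe rule is
\begin{equation}\label{eq:fringe}
x_i(\bfh)=\min\left\{c_{C(F)}\big(h(F)\big)\cdot\frac{h_i}{h(F)}
\;:\; F\text{ is a fringe of $\bfh$ and } i\in F\right\}.
\end{equation}
\end{example}

If $c_C=1$ for all nonempty $C$, we recover Example~\ref{ex:gen}.  If
$c_C=0$ for singletons $C$ and $c_C=1$ otherwise, we recover Example~6
of~\cite{CPR}, in which the presence of a majority miner cancels
everyone else's reward.  Using
$c_{\{a\}}(f)=\min\{1,2f^2/(a+f)^2\}$ for singletons instead gives a
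continuous, scale-invariant rule: when one miner has a share
$1-\phi>1/2$, the others receive $2\phi$ times their proportional
shares.

\begin{example}[A distinguished key]\label{ex:key}
Fix a key $k_0$.  Let $x_i(\bfh)=0$ if $k_0\in N(\bfh)\setminus\{i\}$,
and $x_i(\bfh)=h_i/|\bfh|$ otherwise.  This rule is weakly
budget-balanced and not symmetric.  We will see in
Section~\ref{ss:hier} that it satisfies A3 and A4c.
\end{example}

\section{Characterizations with Exact Incentives}\label{s:exact}

\subsection{The Maximum-Yield Law}\label{ss:max}

\begin{theorem}[Characterization of Rules with A3, A4c]\label{t:max}
An allocation rule is sybil-proof and weakly collusion-proof if and
only if it is monotone and
\begin{equation}\label{eq:max}
r_i\big(\bfg+(i{:}|\bfs|)\big)=\max_{j\in N(\bfs)}r_j(\bfg+\bfs)
\end{equation}
for all $\bfg$, all nonempty $\bfs$, and all $i\notin N(\bfg)$.
\end{theorem}

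The proof treats one total hash rate $m\in D$ at a time.  A {\em
background} is a configuration $\bfg$, possibly empty, with
$|\bfg|<m$.  Its {\em deficit} is $d(\bfg)=m-|\bfg|\in D$.  For a
sybil-proof rule, let
\begin{equation}\label{eq:u}
u(\bfg)=r_i\big(\bfg+(i{:}d(\bfg))\big),
\end{equation}
which does not depend on $i$.  Then $r_i(\bfh)=u(\bfh_{-i})$ whenever
$|\bfh|=m$.  Axioms A3 and A4c give
\begin{equation}\label{eq:adm}
\sum_{i\in T}\frac{h_i}{h(T)}\,u(\bfh_{-i})\;\le\;u(\bfh_{-T})\;\le\;
\max_{i\in T}u(\bfh_{-i})
\qquad\text{for $|\bfh|=m$ and $\emptyset\ne T\subseteq N(\bfh)$.}
\end{equation}
Call any nonnegative function $u$ on backgrounds {\em admissible} if
it satisfies~\eqref{eq:adm}.  We continue to call $u(\bfh_{-i})$ the
yield of $i$.  Our goal is to show that adding a miner to the
background never increases an admissible function.  We use three
simple facts.
\begin{itemize}
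\item {\em Boundedness.}  We have
$u(\bfg)\le m\,u(\emptyset)/d(\bfg)$.  To see this, complete $\bfg$
with one miner and let $T$ be the set of all miners.
\item {\em Conditioning.}  For a fixed background $\bfg$, the function
$\bfe\mapsto u(\bfg+\bfe)$ is admissible for the total $d(\bfg)$ and
the key set $K\setminus N(\bfg)$.
\item {\em Equal miners.}  Suppose that $u$ is {\em symmetric},
meaning that it depends only on the multiset of hash rates.  Then
miners of $\bfh$ with equal hash rates have equal yields.  If all
members of $T$ have the same hash rate, \eqref{eq:adm} shows that
their common yield is $u(\bfh_{-T})$.
\end{itemize}
Write $[\tau]^n$ for $n$ miners with hash rate $\tau$ each.  The first
lemma says that a background of very small equal miners can lower the
yield only negligibly.

\begin{lemma}\label{l:dust}
Let $u$ be symmetric and admissible, and let $b\in D$ with $b<m$.  If
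$D=\bN$, then $u([1]^b)=u(\emptyset)$.  Otherwise,
$\liminf_{n\to\infty}u([b/n]^n)\ge u(\emptyset)$.
\end{lemma}

\begin{proof}
If $D=\bN$, then $u([1]^b)$ and $u(\emptyset)$ both equal the common
yield in $[1]^m$.  So assume $D\ne\bN$, and let $w=u(\emptyset)$.  For
an integer $k\ge1$ and $\eta>0$, let $B(k,\eta)$ be the set of
backgrounds $\bfg$ that have at most $k$ distinct hash rates, each at
most $\eta\,d(\bfg)$.  Define
\[
L(k,\eta)=\sup_{\bfg\in B(k,\eta)}\big(w-u(\bfg)\big),
\qquad L_k=\lim_{\eta\to0}L(k,\eta).
\]
The limit exists because $L(k,\eta)$ is nondecreasing in $\eta$.
Since $\emptyset\in B(k,\eta)$ and $u\ge0$, all of these numbers lie
in $[0,w]$.  We claim that
\begin{equation}\label{eq:harmonic}
L_k\le\frac{k}{k+1}\,L_{k+1}.
\end{equation}

Let $\eta\le1/(2k+2)$ and $\bfg\in B(k,\eta)$.  Let $d=d(\bfg)$, and
let $v_1,\ldots,v_q$ be the distinct hash rates in $\bfg$, where
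$q\le k$.  We complete $\bfg$ to a configuration $\bfh$ of total $m$
by adding $q+1$ groups of miners.  For $j\le q$, group $j$ consists of
$\lfloor d/((q+1)v_j)\rfloor$ miners with hash rate $v_j$.  The
remaining hash rate is at least $d/(q+1)$.  We divide it into equal
parts of size at most $\eta d$ to form group $q+1$.  The total hash
rate $d_j$ of each group satisfies
\[
d_j\ge\left(\frac1{k+1}-\eta\right)d\ge\frac{d}{2k+2}.
\]
Let $\bfg^j$ be $\bfh$ with group $j$ deleted.  It has deficit $d_j$,
so $\bfg^j\in B(k+1,(2k+2)\eta)$.  The common yield of group $j$ is
$u(\bfg^j)$.

By the right inequality of~\eqref{eq:adm} with $T=N(\bfh)$, some miner
of $\bfh$ has yield at least $w$.  Every hash rate in $\bfh$ occurs in
one of the added groups, so $u(\bfg^j)\ge w$ for at least one $j$.
The left inequality of~\eqref{eq:adm}, applied to the union of the
groups, now gives
\[
w-u(\bfg)\le\sum_{j=1}^{q+1}\frac{d_j}{d}\big(w-u(\bfg^j)\big)
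\le\left(\frac{k}{k+1}+\eta\right)L\big(k+1,(2k+2)\eta\big).
\]
Taking the supremum over $\bfg$ and letting $\eta\to0$
proves~\eqref{eq:harmonic}.

Iterating~\eqref{eq:harmonic} gives $L_1\le L_k/k\le w/k$ for every
$k$, so $L_1=0$.  For each $\eta>0$ we have $[b/n]^n\in B(1,\eta)$ for
all large $n$, and the lemma follows.
\end{proof}

Averaging over keys need not preserve the right inequality
of~\eqref{eq:adm}, so we symmetrize by taking limits.  Fix a
nonprincipal ultrafilter $\omega$ on the set of available keys.  For a
bounded function $\Phi$ of $n$ distinct keys, define
\[
\Lim\Phi=\lim_{k_1\to\omega}\cdots\lim_{k_n\to\omega}\Phi(k_1,\ldots,k_n).
\]
Each limit exists and ignores any finite set of keys.  The operation
$\Lim$ is linear, preserves weak inequalities, and commutes with
finite maxima.  A variable on which $\Phi$ does not depend can be
dropped, keeping the other variables in their order.

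\begin{lemma}\label{l:sym}
Let $u$ be admissible.  For a background $\bfg$ with hash rates
$v_1\le\cdots\le v_n$, let
\[
\bar u(\bfg)=\Lim u\big((k_1{:}v_1)+\cdots+(k_n{:}v_n)\big).
\]
Then $\bar u$ is symmetric and admissible, and
$\bar u(\emptyset)=u(\emptyset)$.
\end{lemma}

\begin{proof}
The limit is defined by boundedness, and only~\eqref{eq:adm} needs
checking.  Given a configuration of total $m$, list its miners in
nondecreasing order of hash rate and give them the variable keys
$k_1,k_2,\ldots$ in that order.  Write down~\eqref{eq:adm} for $u$ and
apply $\Lim$.  Deleting miners leaves the list sorted, so each value
of $u$ turns into the corresponding value of $\bar u$.
\end{proof}

\begin{lemma}\label{l:mono}
If $u$ is admissible and $\bfe\subseteq\bfg$ are backgrounds, then
$u(\bfg)\le u(\bfe)$.
\end{lemma}

\begin{proof}
By adding one miner at a time and conditioning, it suffices to prove
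$u((j{:}a))\le u(\emptyset)$ for every key $j$ and every $a<m$.  Let
$b=m-a$, and let $u'(\bfe)=u((j{:}a)+\bfe)$, which is admissible for
the total $b$.  Apply Lemma~\ref{l:sym} to both $u$ and $u'$, using
the same ultrafilter on $K\setminus\{j\}$.

Take $n=b$ if $D=\bN$, and any positive integer $n$ otherwise.
Consider miner $j$ together with $n$ miners of hash rate $b/n$ and
keys $k_1,\ldots,k_n$.  Apply the left inequality of~\eqref{eq:adm} to
the set of all miners, and then apply $\Lim$.  The result is
\[
a\cdot\bar u\big([b/n]^n\big)+b\cdot\overline{u'}\big([b/n]^{n-1}\big)
\le m\cdot u(\emptyset).
\]
By the fact about equal miners,
$\overline{u'}([b/n]^{n-1})=\overline{u'}(\emptyset)=u((j{:}a))$.  Now
apply Lemma~\ref{l:dust} to $\bar u$, letting $n\to\infty$ if
$D\ne\bN$.  We obtain
$a\,u(\emptyset)+b\,u((j{:}a))\le m\,u(\emptyset)$, which is the
desired inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:max}]
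Suppose that $\bfx$ satisfies A3 and A4c.  We have already seen that
it is monotone.  Let $\bfh=\bfg+\bfs$ and $m=|\bfh|$, and define $u$
by~\eqref{eq:u}.  For each $j\in N(\bfs)$ we have
$\bfg\subseteq\bfh_{-j}$, so Lemma~\ref{l:mono} gives
$r_j(\bfh)=u(\bfh_{-j})\le u(\bfg)$.  Together with A4c, this
proves~\eqref{eq:max}.

Conversely, \eqref{eq:max} implies the inequalities in A3 and A4c when
$a=|\bfs|$.  Monotonicity extends the first to $a\ge|\bfs|$ and the
second to $a\le|\bfs|$.
\end{proof}

\subsection{Optimality and Uniqueness of the Proportional Rule}

For a sybil-proof rule, let $c(m)$ denote the reward of a miner with
hash rate $m$ when no other miner is present.

\begin{corollary}[Optimality of the Proportional Rule]\label{c:opt}
Let $\bfx$ be weakly budget-balanced, sybil-proof, and weakly
collusion-proof.
\begin{enumerate}
\item[(a)] For every $\bfh$ and $i\in N(\bfh)$, we have
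$x_i(\bfh)\le h_i/|\bfh|$.
\item[(b)] At every configuration where $\bfx$ pays out the whole
reward, it agrees with the proportional rule.  In particular, the
proportional rule is the unique rule satisfying A2a, A3 and A4c.
\item[(c)] If $\bfx$ satisfies A4b, then it is a generalized
proportional rule.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $m=|\bfh|$.  Equation~\eqref{eq:max} with $\bfg=\emptyset$ says
that $\max_i r_i(\bfh)=c(m)/m$.  Since $c(m)\le1$, this proves~(a).
The proportional shares sum to~$1$, so (b) follows from~(a).  For~(c),
note that no miner loses by joining the pool of all miners.  By A4b,
no miner gains either, so every yield is $c(m)/m$.  The function $c$
is nondecreasing because $\bfx$ is monotone.
\end{proof}

\subsection{Asymmetric Rules and Hierarchies}\label{ss:hier}

We next solve equation~\eqref{eq:max}.  A {\em hierarchy} for the
total $m$ is a family $\calH_m$ of backgrounds that includes
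$\emptyset$ and has the following property: for every $\bfh$ with
$|\bfh|=m$, the members of $\calH_m$ contained in $\bfh$ are nested.
Each member of the hierarchy will cap the yield of all miners outside
it.

\begin{theorem}[Structure of Rules with A3, A4c]\label{t:hier}
An allocation rule is sybil-proof and weakly collusion-proof if and
only if it is monotone and, for each $m\in D$, there are a hierarchy
$\calH_m$ and a function $t_m:\calH_m\to[0,\infty)$ such that
\begin{equation}\label{eq:hier}
r_i(\bfh)=\min\{t_m(\bfe):\bfe\in\calH_m,\ \bfe\subseteq\bfh_{-i}\}
\qquad\text{whenever $|\bfh|=m$.}
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $\bfx$ satisfies A3 and A4c.  Fix $m$ and define $u$
by~\eqref{eq:u}.  Call a background $\bfe$ {\em critical} if
$u(\bfe')>u(\bfe)$ for every $\bfe'\subsetneq\bfe$.  Let $\calH_m$
consist of the critical backgrounds, and let $t_m=u$.  By
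Lemma~\ref{l:mono}, every $\bfe\subseteq\bfh_{-i}$ has
$u(\bfe)\ge u(\bfh_{-i})$, and a minimal $\bfe$ attaining equality is
critical.  This proves~\eqref{eq:hier}.

Now let $\bfe\subseteq\bfh$ be critical, where $|\bfh|=m$.
By~\eqref{eq:max}, $u(\bfe)$ is the largest yield of a miner outside
$\bfe$.  For $i\in N(\bfe)$, the same equation gives
$\max\{r_i(\bfh),u(\bfe)\}=u(\bfe_{-i})>u(\bfe)$.  Therefore
\begin{equation}\label{eq:level}
N(\bfe)=\{i\in N(\bfh):r_i(\bfh)>u(\bfe)\}.
\end{equation}
Sets of this form are nested, so $\calH_m$ is a hierarchy.

For the converse, it suffices by Theorem~\ref{t:max} to
derive~\eqref{eq:max} from~\eqref{eq:hier}.  Let $\bfh=\bfg+\bfs$ have
total $m$.  The yield of the pool is the minimum of $t_m$ over the
members of $\calH_m$ contained in $\bfg$.  This is at least
$r_j(\bfh)$ for every $j\in N(\bfs)$.  Consider the members of
$\calH_m$ that are contained in $\bfh$ and include a miner of $\bfs$.
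They are nested, so some $j\in N(\bfs)$ belongs to all of them.  (If
there are none, take any $j\in N(\bfs)$.)  A member of $\calH_m$ is
then contained in $\bfh_{-j}$ exactly when it is contained in $\bfg$.
Hence $r_j(\bfh)$ equals the yield of the pool.
\end{proof}

The rule in Example~\ref{ex:key} is monotone and has this form.  Its
hierarchy consists of $\emptyset$, with $t_m=1/m$, and the backgrounds
$(k_0{:}a)$, with $t_m=0$.  So the incentive axioms imply symmetry
under strong budget-balance, but not under weak budget-balance.

\subsection{Weak Budget-Balance and Fringe Rules}\label{ss:fringe}

For symmetric rules, a single hierarchy suffices and the monotonicity
condition can be made explicit.  The result is a parametrization with
no constraints linking the different functions $c_C$.

\begin{theorem}[Characterization of Rules with A1, A2b, A3, A4c]\label{t:fringe}
An allocation rule is symmetric, weakly budget-balanced, sybil-proof,
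and weakly collusion-proof if and only if it is a fringe rule.  The
same holds without weak budget-balance if the functions $c_C$ are
allowed to take values in $[0,\infty)$.
\end{theorem}

\begin{proof}
For a given total $m$, call a background $\bfe$ {\em heavy} if each of
its miners has hash rate greater than $d(\bfe)$.  If $|\bfh|=m$, the
heavy backgrounds contained in $\bfh$ are exactly the configurations
$\bfh_{-F}$ with $F$ a fringe.  Since fringes are nested, the heavy
backgrounds form a hierarchy.

A fringe rule has the form~\eqref{eq:hier} for this hierarchy, with
$t_m(\bfe)=c_C(d(\bfe))/d(\bfe)$ and $C$ the multiset of hash rates
in $\bfe$.  To check monotonicity, raise $h_i$, and let $F$ attain the
minimum in~\eqref{eq:fringe} after the increase.  Then $F$ was also a
fringe before the increase, with the same $C(F)$.  Neither
$c_{C(F)}(h(F))$ nor $h_i/h(F)$ has decreased, so $x_i$ has not
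decreased.  By Theorem~\ref{t:hier}, the rule satisfies A3 and A4c.
It is clearly symmetric, and the term $F=N(\bfh)$ gives A2b when
$c_\emptyset\le1$.

Conversely, let $\bfx$ satisfy A1, A3 and A4c.  Let $c_C(f)$ be the
reward of a miner with hash rate $f$ when the other miners' hash rates
form the multiset $C$.  This function is well defined by A1 and
nondecreasing by A3.  It is at most~$1$ if A2b holds.

Fix $m$.  We claim that every critical background is heavy.  Suppose
instead that a critical background $\bfe$ contains a miner $j$ with
hash rate $a\le d(\bfe)$.  Complete $\bfe$ to total $m$ by adding a
miner $j'$ with hash rate $a$ and, if necessary, one more miner.  By
symmetry, $j$ and $j'$ have the same yield.  But by~\eqref{eq:level},
the yield of $j$ exceeds $u(\bfe)$ and that of $j'$ does not.  This
contradiction proves the claim.

Let $|\bfh|=m$.  For each fringe $F$ containing $i$,
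Lemma~\ref{l:mono} gives
\[
r_i(\bfh)\le u(\bfh_{-F})=\frac{c_{C(F)}(h(F))}{h(F)}.
\]
As in the proof of Theorem~\ref{t:hier}, $r_i(\bfh)=u(\bfe)$ for some
critical $\bfe\subseteq\bfh_{-i}$.  Since $\bfe$ is heavy, equality
holds above for some $F$.  This is~\eqref{eq:fringe}.
\end{proof}

The formula tells us exactly how much of the hash rate a symmetric
rule can discriminate against.

\begin{corollary}[The Extent of Underpayment]\label{c:waste}
Let $\bfx$ satisfy A1, A3 and A4c, and let $k\ge1$ be an integer.
Suppose that $|\bfh|=m$ and that no miner has hash rate above $m/k$.
Then the miners with $x_i(\bfh)\ne c(m)h_i/m$ hold less than a
$1/(k+1)$ fraction of the hash rate.  For every $k$, this fraction is
the best possible.
\end{corollary}

\begin{proof}
If there are such miners, then by~\eqref{eq:fringe} they all lie in
the largest fringe $F$ other than $N(\bfh)$.  Each miner outside $F$
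has hash rate in $(h(F),m/k]$.  Thus $h(F)<m/k$, and the miners
outside $F$ hold more than $(k-1)m/k$ in total.  There are therefore
at least $k$ of them, which gives $m>(k+1)h(F)$.

For tightness, take $c_\emptyset=1$ and $c_C=0$ for all other $C$.
With $k$ miners of hash rate $n+1$ and one of hash rate $n$, the last
miner receives nothing.  Its share of the hash rate tends to $1/(k+1)$
as $n\to\infty$.
\end{proof}

\section{Beyond Exact Incentives: Upper and Lower Bounds}\label{s:approx}

\subsection{The Axioms Revisited}

Let $\alpha,\beta\ge1$.  A rule is {\em $\alpha$-sybil-proof} if it
satisfies A3 with the right-hand side multiplied by $\alpha$.  It is
{\em weakly $\beta$-collusion-proof} if, for every $\bfs$ with at
least two miners, it satisfies A4c with the right-hand side multiplied
by $\beta$.  (Deviations by a single miner are governed by $\alpha$.)
The {\em overpayment} of a rule at $\bfh$ is
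\[
\Delta(\bfh)=\sum_{i\in N(\bfh)}\max\left\{0,\;x_i(\bfh)-\frac{h_i}{|\bfh|}\right\}.
\]
Corollary~\ref{c:opt}(a) says that $\Delta=0$ for weakly
budget-balanced rules with exact incentives.  For a strongly
budget-balanced rule, $\Delta(\bfh)$ is the total variation distance
from the proportional allocation.

\subsection{Stability of the Proportional Bound}

Lemma~\ref{l:mono} adds miners one at a time, and an approximate
version of it would incur an error for each miner.  The next proof
uses the budget constraint to avoid this loss.

\begin{theorem}[Stability]\label{t:stable}
Let $\bfx$ be weakly budget-balanced, $\alpha$-sybil-proof, and weakly
$\beta$-collusion-proof.  Then $\Delta(\bfh)\le\alpha^2\beta-1/\alpha$
for every $\bfh$.  If $\bfx$ is also symmetric, then
\[
\Delta(\bfh)\le\alpha\beta-\frac1\alpha .
\]
\end{theorem}

\begin{proof}
Assume first that $\bfx$ is symmetric.  Let $\gamma=\alpha\beta$ and
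$\kappa=\alpha\gamma$.  We use the following estimate.
\begin{quote}
$(*)$ Suppose that the miners of $\bfs$ receive a total of $R$ in
$\bfg+\bfs$, and that $n\tau\ge|\bfs|$.  Then each of the $n$ added
miners in $\bfg+[\tau]^n$ receives at least $R/(\gamma n)$.
\end{quote}
Indeed, a single miner with hash rate $n\tau$ facing $\bfg$ receives
at least $R/\alpha$.  This settles the case $n=1$.  For $n\ge2$, weak
$\beta$-collusion-proofness shows that one of the $n$ miners receives
at least $R/(\alpha\beta n)$, and by symmetry they all do.

Let $m=|\bfh|$ and let $S$ be the set of overpaid miners.  We may
assume $S\neq\emptyset$, and A2b implies $S\ne N(\bfh)$.  Let
$b=h(S)$ and $\bfg=\bfh_{-S}$.  Let $P$ be the total reward of $S$,
and let $Q=P/\gamma$.  Fix a positive integer $M$.

If $D=\bN$, set $\tau=1$, $n=b$ and $\sigma=0$.  Otherwise, set
$\tau=b/n$ and $\sigma=1$, where $n$ is large enough that $\tau$ is
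smaller than every hash rate in $\bfg$.  For $t=0,\ldots,M$, define
\[
\bfh^t=\bfg+[\tau]^{n+\sigma t}.
\]
(The extra $\sigma t$ miners absorb rounding errors.)  By $(*)$, the
added miners in each $\bfh^t$ receive at least $Q$ in total.

Fix $j\in N(\bfg)$.  Let $y_t=x_j(\bfh^t)$ and
$p_j=\lfloor h_j/\tau\rfloor\ge1$, so that
$p_j\tau\le h_j\le(p_j+\sigma)\tau$.  For $t<M$, let
$n'=p_j+n+\sigma(t+1)$.  In $\bfh^t$, miner $j$ and the added miners
have total hash rate at most $n'\tau$ and total reward at least
$Q+y_t$.  By $(*)$, each added miner in $\bfg_{-j}+[\tau]^{n'}$
receives at least $(Q+y_t)/(\gamma n')$.  Miner $j$ can reach this
same configuration from $\bfh^{t+1}$ by creating $p_j$ sybils.  Hence
$\alpha y_{t+1}\ge p_j(Q+y_t)/(\gamma n')$, and so
\[
y_{t+1}\ge\theta_j(Q+y_t),\qquad\text{where }\
\theta_j=\frac{p_j}{\kappa(p_j+n+\sigma M)}.
\]
Since $y_0\ge0$, we get $y_M\ge Q(\theta_j+\cdots+\theta_j^M)$.  Weak
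budget-balance at $\bfh^M$ therefore implies
\[
1\ge Q\left(1+\sum_{j\in N(\bfg)}\sum_{t=1}^M\theta_j^t\right).
\]
If $D=\bN$, then $\theta_j=h_j/(\kappa(h_j+b))$.  Otherwise,
$\theta_j$ tends to this value as $n\to\infty$ with $M$ fixed.  In
either case we may substitute this value and then let $M\to\infty$.
Using $h_j\le m-b$, we find
\[
1\ge Q\left(1+\sum_{j\in N(\bfg)}\frac{h_j}{\kappa b+(\kappa-1)h_j}\right)
\ge Q\left(1+\frac{m-b}{(\kappa-1)m+b}\right)
=\frac{Q\kappa}{\kappa-1+b/m}.
\]
Thus $P=\gamma Q\le(\kappa-1+b/m)/\alpha$, and
\begin{equation}\label{eq:final}
\Delta(\bfh)=P-\frac bm\le\frac{\kappa-1}{\alpha}=\gamma-\frac1\alpha .
\end{equation}

Now drop symmetry.  In each configuration with added miners
$[\tau]^n$, give those miners the variable keys $k_1,\ldots,k_n$, and
replace every reward by its $\Lim$.  Rewards are bounded by~$1$, so
the limits exist, and the inequalities in the three axioms pass to the
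limit.  Symmetry was otherwise used only in the last step of $(*)$.

To replace that step, let $\Phi(k_1,\ldots,k_{n-1})$ be the infimum,
over its choice of key, of the reward of a miner with hash rate $\tau$
facing $\bfg+(k_1{:}\tau)+\cdots+(k_{n-1}{:}\tau)$.  By
$\alpha$-sybil-proofness, the reward of each added miner in
$\bfg+[\tau]^n$ lies between $\Phi$ and $\alpha\Phi$, evaluated at the
other $n-1$ keys in order.  All $n$ limiting rewards therefore lie
between $\Lim\Phi$ and $\alpha\Lim\Phi$.  The largest is at least
$R/(\alpha\beta n)$, so $(*)$ holds with $\gamma=\alpha^2\beta$.  The
argument above then gives~\eqref{eq:final} for this value of $\gamma$.
\end{proof}

\subsection{An Asymptotically Matching Lower Bound}

\begin{theorem}[Worst-Case Overpayment]\label{t:lower}
Suppose that $0<\alpha\beta-1/\alpha\le1/2$.  For every $\eta>0$,
there is a symmetric, weakly budget-balanced, $\alpha$-sybil-proof and
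weakly $\beta$-collusion-proof rule such that, for some $\bfh$,
\[
\Delta(\bfh)\ge\frac{1}{\alpha\beta}\left(\alpha\beta-\frac1\alpha\right)-\eta .
\]
\end{theorem}

\begin{proof}
Let $\gamma=\alpha\beta$, $\kappa=\alpha\gamma$ and $P=1-1/\kappa$, so
that $\gamma P=\alpha\beta-1/\alpha\le1/2$.  Fix a large integer $G$.
Call a configuration of total $m$ {\em special} if some miner has hash
rate exactly $G$ and $0<m-G<\gamma Pm$.  That miner then holds a
strict majority of the hash rate; call it the {\em leader}.  Define a
symmetric rule by the yields
\[
r_i(\bfh)=
\begin{cases}
1/(\kappa m)&\text{if $\bfh$ is special and $i$ is the leader,}\\
P/(m-G)&\text{if $\bfh$ is special and $i$ is not the leader,}\\
1/(\alpha m)&\text{if $\bfh$ is not special and $h_i>G$,}\\
1/(\gamma m)&\text{if $\bfh$ is not special and $h_i\le G$.}
\end{cases}
\]
A special configuration pays out $G/(\kappa m)+P\le1$, and any other
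pays out at most $1/\alpha$, so A2b holds.  For large $G$, the
configuration with hash rates $G$ and $1$ is special and has
overpayment at least $P-1/(G+1)\ge P-\eta$.

It remains to verify the incentive properties.  The definition gives
two lower bounds on yields.
\begin{enumerate}
\item[(i)] Every yield is at least $1/(\kappa m)$, and every yield
other than a leader's is at least $1/(\gamma m)$.
\item[(ii)] If a miner other than $i$ has hash rate $G$, then
$r_i\ge P/(m-G)$.  This is an equality in a special configuration.
Otherwise $m-G\ge\gamma Pm$, and it follows from~(i).
\end{enumerate}
Consider a deviation from $\bfh$, of total $m$, to $\bfh'$, of total
$m'$.  Say that the deviators hold hash rate $a$ in $\bfh$ and use
$a'\le a$ in $\bfh'$.  Since $m-a=m'-a'$, we have $a'/m'\le a/m$.

Suppose that $\bfh'$ is special and its leader is a bystander.  The
deviators then receive $Pa'/(m'-G)\le Pa/(m-G)$ in total, so by~(ii)
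none of them gains.  From now on we exclude this case.

A pool receives at most $a'/(\alpha m')\le a/(\alpha m)$.  It has at
least two members, so by~(i) one of them had yield at least
$1/(\alpha\beta m)$.  This verifies weak $\beta$-collusion-proofness.

Next consider a single miner with $a>G$.  Then $\bfh$ is not special,
and the miner earns $a/(\alpha m)$.  It suffices to show that its
sybils receive at most $a'/m'$.  This is clear if $\bfh'$ is not
special.  Otherwise the leader is one of the sybils, and together they
receive
\[
\frac{G}{\kappa m'}+P\cdot\frac{a'-G}{m'-G}.
\]
For fixed $m'$, this expression is affine in $a'\in[G,m']$.  It is at
most $a'/m'$ at both endpoints, and hence throughout.

Finally consider a single miner with $a\le G$.  If $\bfh'$ is special,
then its leader is a sybil, so the miner has at most changed its key
and gains nothing.  Otherwise its sybils receive
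$a'/(\gamma m')\le\alpha\cdot a/(\kappa m)$, which by~(i) is at most
$\alpha$ times its original reward.
\end{proof}

With $\alpha=1+\epsilon$ and $\beta=1+\delta$, Theorems~\ref{t:stable}
and~\ref{t:lower} show that the worst-case overpayment of a symmetric,
weakly budget-balanced rule is
\[
(2\epsilon+\delta)\big(1+O(\epsilon+\delta)\big)
\]
as $\epsilon,\delta\to0$.  We have not determined the second-order
term, nor the best leading constant for asymmetric rules or for
strongly budget-balanced rules.

\end{document}
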